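\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pg}{\par\bigskip\noindent}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Line bundles on Siegel modular varieties mod $p$}

\bigskip
\pg
Throughout, $p$ is a prime, $k=\overline\F_p$ and $g\geq 2$. A level is an integer $N\geq 1$ prime to $p$. We fix compatible primitive roots of unity $\zeta_N\in k$. The letter $\kappa$ denotes a subfield of $k$ containing $\zeta_N$ for the level under consideration.

\pg
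{\it The moduli spaces}. For a $\Z[\frac1N,\zeta_N]$-algebra $R$, write $A_{g,R,N}$ for the stack of principally polarized abelian schemes of dimension $g$ with symplectic level-$N$ structure. We omit $N$ when $N=1$. Let $\omega$ be the determinant of the Hodge bundle.

For $N\geq 3$ we use the following facts from [FC], IV.6, V.1 and V.5. Over $\Z[\frac1N,\zeta_N]$ the stack is a smooth scheme with geometrically irreducible fibres. It is the complement of a relative normal crossings divisor in a smooth projective scheme. Regular functions on its geometric fibres are constant. Its complex fibre is the quotient of the Siegel half space by the free action of the principal congruence subgroup $\Gamma_g(N)\subset Sp_{2g}(\Z)$.

\pg
{\it The ring of modular forms}. Put
$$ M_{g,\kappa}=\bigoplus_{r\in\Z} H^0(A_{g,\kappa},\omega^{r}) . $$
The purpose of this note is to give short proofs of the following two results.

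\pg
{\bf Unique Factorization Theorem}. {\it For every prime $p$ and every $g\geq 3$ the ring $M_{g,\kappa}$ is factorial. For $g=2$ and $p\geq 5$ the subring of forms of even weight is factorial, but $M_{2,\kappa}$ itself is not.}

\pg
{\bf Theorem}. {\it For every prime $p$, every $g\geq 3$ and every $N\geq 1$ prime to $2p$,
$$ \Pic(A_{g,\kappa,N})\ \cong\ \Z\cdot\omega\ \oplus\ sp_{2g}(\Z/N\Z) . $$}

\pg
{\it Remark}. These results are due to Weissauer [W], who states them for $p$ larger than an unspecified bound $p_0$. The condition written $2p\nmid N$ there has to be read as $(N,2p)=1$, since [W] itself excludes the levels $2^i$. Factoriality is asserted in [W] for $g=2$ as well. For the full ring this is false, and the statement above is the corrected one.

\pg
{\it Remark}. We keep the plan of [W], which is to compare with $\C$ by \'etale cohomology and to exclude $p$-torsion by showing that there are no $1$-forms. The two hard steps are done differently.

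The vanishing of $1$-forms is proved in [W] by induction on $g$, using Fourier--Jacobi expansions, theta groups, forms of half-integral weight and a theorem of Katz. Here it comes from one observation: on a product of moduli spaces of genus $1$ and $g-1$, the component of a $1$-form along the first factor is constant along the second.

That $\omega$ generates modulo torsion is proved in [W] with the cohomology of the groups $Sp_{2g}(\Z/N\Z)$ and Igusa's description of $A_2$. Here it comes from Moret-Bailly's rational curve [MB], on which $\omega$ has degree $p-1$. We use this curve in the given characteristic and in characteristic $2$.

\pg
{\it Remark}. Over $\C$, factoriality goes back to Freitag (see [F2]), and the Picard group for odd $N$ and $g\geq4$ is computed by Putman [P]. The vanishing of complex vector valued forms of weights such as that of $\Omega^1$ is also due to Freitag [F1]. It is a known idea to prove such statements by restriction to subvarieties on which one weight becomes zero, see [G]. In characteristic $p$, Koskivirta [K] combines restriction to Hilbert modular varieties with Hecke translation, but his inequalities do not exclude the weight of $\Omega^1$. Separating Fourier coefficients by a suitable restriction is an idea found in [PY] and, mod $p$, in [RR]. For odd $p$ one can also approach $p$-torsion through Raynaud's flatness theorem for $\Pic^\tau$, as is done for moduli of curves in [FV]. We use none of these results.

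\pg
{\it Fourier expansion}. Let $N\geq 3$. For a quadratic form $T(x)=\sum_{i\leq j}t_{ij}x_ix_j$ in $g$ variables with coefficients in $\Z_{(p)}$, put $q^T=\prod_{i\leq j}q_{ij}^{t_{ij}}$. Pulling back a regular $1$-form $\eta$ on $A_{g,k,N}$ to Mumford's family $\G_m^g/q^{\Z^g}$, with its standard level structure, gives a series
$$ \eta=\sum_T q^T\sum_{i\leq j}a_{T,ij}\,\frac{dq_{ij}}{q_{ij}} . $$
We record its coefficient at $T$ as the quadratic form $a_T(x)=\sum_{i\leq j}a_{T,ij}x_ix_j$ over $k$. We need three standard properties; see [FC], V.1 and VII.3, and [L] for Koecher's principle in the vector valued case.
\begin{enumerate}
\item[(F1)] The series determines $\eta$. The exponents $T$ are positive semidefinite, with coefficients in $\frac1N\Z$.
\item[(F2)] For $U\in GL_g(\Z_{(p)})$ there are a level $M$ divisible by $N$ and a morphism $h_U:A_{g,k,M}\to A_{g,k,N}$ which acts on expansions by $q^T\mapsto q^{T\circ U}$. This is the prime-to-$p$ Hecke translation written $\tau\mapsto U\tau\,{}^tU$ over $\C$. On Mumford's families it is induced by the quasi-isogeny $U$ of $\G_m^g$. Since $dq^T/q^T$ is linear in $T$, the coefficient of $h_U^*\eta$ at $T\circ U$ is $a_T\circ U$. If $U\in SL_g(\Z)$ and $U\equiv 1$ mod $N$, then one can take $M=N$, and $h_U$ is the identity.
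\item[(F3)] Pullback along the product map $A_{1,k,N}\times A_{g-1,k,N}\to A_{g,k,N}$ acts on expansions by setting $q_{1j}^{1/N}=1$ for $j>1$.
\end{enumerate}

\pg
{\it Proof of the theorem}. Until step 7 we assume $N\geq 3$ and $\kappa=k$. Write $X_R=A_{g,R,N}$, $X=X_k$ and $\Gamma=\Gamma_g(N)$.

\pg
1) {\it Results over $\C$}. We use two facts about the group $\Gamma$, valid for $g\geq 3$ and odd $N$:
$$ \Gamma^{ab}=\Gamma_g(N)/\Gamma_g(N^2)\cong sp_{2g}(\Z/N\Z) ,\qquad \dim H^2(\Gamma,\Q)=1 . $$
For the first see [S] or [P]. The second is Borel's theorem [B], in the range given in [T], Theorem 2.

\pg
2) {\it Comparison of the fibres}. Let $n$ be prime to $p$, and let $f$ be the structure morphism of the moduli scheme over $\Z[\frac1{nN},\zeta_N]$. Because of the normal crossings compactification, the sheaves $R^if_*\mu_n$ are locally constant and commute with base change ([D], appendix to {\it Th\'eor\`emes de finitude}). Hence $H^i(X,\mu_n)\cong H^i(\Gamma,\Z/n\Z)$. All units on $X$ are constant, so the Kummer sequence gives
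$$ \Pic(X)[n]\cong \Hom(\Gamma,\Z/n\Z) ,\qquad \Pic(X)/n\hookrightarrow H^2(\Gamma,\Z/n\Z) . \eqno(1) $$
The Kummer class of $\omega^r$ is a global section of $R^2f_*\mu_n$ over a connected base. It therefore vanishes at one geometric point only if it vanishes at all of them. In particular:
$$ \mbox{if $\omega^r$ is an $n$-th power in $\Pic(X)$, then it is one in $\Pic(X_{\overline\Q})$.} \eqno(2) $$

\pg
3) {\it The rank}. Let $\overline X$ be a smooth projective compactification of $X$, and let $\ell\nmid Np$ be a prime. The group $H^1(\overline X,\mu_\ell)$ injects into $H^1(X,\mu_\ell)$, which is zero by steps 1 and 2. So the Picard variety of $\overline X$ has no $\ell$-torsion and is trivial. By the N\'eron--Severi theorem, $\Pic(\overline X)$ and its quotient $\Pic(X)$ are finitely generated.

The groups $H^i(\Gamma,\Z)$ are finitely generated too, so $H^2(\Gamma,\Z/\ell\Z)$ is one-dimensional for almost all $\ell$. By (1), $\Pic(X)$ has rank at most one.

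\pg
4) {\it The torsion}. By (1) and step 1, the torsion of order prime to $p$ is isomorphic to $sp_{2g}(\Z/N\Z)$. For the $p$-part we use the following statement, proved after step 7.

\pg
{\bf Vanishing Theorem}. {\it Let $g\geq 2$ and $(g,p)\neq(2,2)$. For every level $N$ prime to $p$, there is no nonzero regular $1$-form on $A_{g,\kappa,N}$.}

\pg
Let $L$ be a line bundle on $X$ with transition functions $f_{ij}$, and suppose that $L^p$ is trivial. Then $f_{ij}^p=u_i/u_j$ with local units $u_i$. The forms $du_i/u_i$ glue to a $1$-form on $X$, which must vanish. As $X$ is smooth over a perfect field, $u_i=s_i^p$ with units $s_i$. Thus $f_{ij}=s_i/s_j$, and $L$ is trivial. The torsion subgroup of $\Pic(X)$ is therefore $sp_{2g}(\Z/N\Z)$. In particular it is killed by $N$.

\pg
5) {\it A rational curve}. For every $p\nmid N$ there is a morphism $\PP^1\to A_{g,k,N}$ such that
$$ \deg\bigl(\omega|_{\PP^1}\bigr)=p-1 . \eqno(3) $$
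This is Moret-Bailly's family [MB]. We recall the construction, since we need it for $p=2$ as well.

Let $E$ be a supersingular elliptic curve over $k$. The ring $\End(E)\otimes\Z_p$ is the maximal order of the quaternion division algebra over $\Q_p$, and so contains an element of norm $-p$. Approximating it, we find $r\in\End(E)$ of degree $p^2t-p$ for some integer $t\geq1$. The hermitian matrix
$$ \begin{pmatrix} p & r\\ \hat r & pt\end{pmatrix} $$
is positive definite of determinant $p$. It defines a polarization $\mu$ of degree $p^2$ on $B=E^2$. Its entries are inseparable isogenies, so $\ker\mu$ contains the Frobenius kernel $\alpha_p^2$ of $B$.

Let $H\subset\alpha_p^2\times\PP^1$ be the intersection with the tautological line $\OO(-1)\subset\G_a^2\times\PP^1$, and put $A=(B\times\PP^1)/H$. The commutator pairing of $\mu$ is trivial on every subgroup scheme of prime order of $\ker\mu$ ([M], \S23, Lemma 1). So it is trivial on the geometric fibres of $H$, and hence on $H$, which is flat over a reduced base. Thus $\mu$ descends to a principal polarization of $A$.

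The Hodge bundle of $A$ is $J/IJ$, where $I$ and $J$ are the ideals of the zero section and of $H$ in $B\times\PP^1$. Locally on $\PP^1$, choose linear coordinates $x,y$ on $\G_a^2$ such that the line is $y=0$, and lift them to parameters of $B$ at the origin. Then $J=(x^p,y)$. Here $x$ generates $\OO(1)$ and $y$ generates $\OO(-1)$. So $J/IJ$ contains $\OO(p)$, generated by $x^p$, with quotient $\OO(-1)$. Its degree is $p-1$.

Finally multiply $A$ by the constant factor $E^{g-2}$. A level structure exists because $\PP^1$ is simply connected. This proves (3).

\pg
6) {\it The generator}. By (3), $\omega$ has infinite order, so $\Pic(X)$ has rank one. Suppose that $\omega$ does not generate modulo torsion. By step 4 there are then a prime $\ell$ and a line bundle $L$ with $\omega^N\cong L^{N\ell}$. Taking degrees on the curve (3) gives $\ell\mid p-1$, so $N\ell$ is prime to $p$. By (2) there are a number field $K\supset\Q(\zeta_N)$ and a line bundle $L'$ on $X_K$ with
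$$ \omega^N\cong L'^{\,N\ell} . $$

Let $R\subset K$ be the local ring at a prime above $2$. As $N$ is odd, $X_R$ is smooth over $R$. It is therefore regular, and its special fibre is a principal prime divisor. Hence restriction $\Pic(X_R)\to\Pic(X_K)$ is bijective, and the displayed relation specializes to $X_{\overline\F_2}$. There $\omega$ has degree one on the curve (3). This gives $N=N\ell\deg L'$, which is absurd. The theorem is proved for $N\geq3$ and $\kappa=k$.

\pg
7) {\it Smaller fields and level one}. Let $N\geq1$. If a line bundle $L$ on $A_{g,\kappa,N}$ becomes trivial over $k$, then $H^0(L)\otimes_\kappa k$ is one-dimensional and spanned by a nowhere vanishing section. So $L$ is trivial. Thus $\Pic(A_{g,\kappa,N})$ injects into $\Pic(A_{g,k,N})$, and the image contains $\omega$.

For $N\geq3$ we must show that the image also contains the torsion. Let $A$ be the universal abelian scheme. Consider the bases of $A[N^2]$ which multiplication by $N$ carries to the given basis of $A[N]$. They form a torsor over $A_{g,\kappa,N}$ under
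$$ G'=\ker\bigl(GL_{2g}(\Z/N^2\Z)\to GL_{2g}(\Z/N\Z)\bigr) , $$
an abelian group killed by $N$. Over $k$ this torsor is induced from the connected covering $A_{g,k,N^2}\to X$, whose group is $G=\Gamma_g(N)/\Gamma_g(N^2)\subset G'$. Distinct characters of $G$ give distinct classes in $H^1(X,\mu_N)=\Pic(X)[N]$. By counting, they give all torsion classes. Each character extends to a character $G'\to\mu_N(\kappa)$, so its line bundle is defined over $\kappa$.

For $N=1$ it remains to treat $\kappa=k$. Let $\ell\neq p$ be an odd prime. The kernel of $\Pic(A_{g,k})\to\Pic(A_{g,k,\ell})$ is $\Hom(Sp_{2g}(\F_\ell),k^*)$, which is zero because $Sp_{2g}(\F_\ell)$ is perfect. So the torsion of $\Pic(A_{g,k})$ is killed by $\ell$. Using two such primes we see that it vanishes. Then $\Pic(A_{g,k})$ injects into $\Pic(A_{g,k,\ell})/\mathrm{torsion}=\Z\cdot\omega$, and hence equals $\Z\cdot\omega$. \hfill$\square$

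\pg
{\it Proof of the vanishing theorem}. Extending the field and passing to an \'etale covering, we may assume $\kappa=k$ and $N\geq3$. Let $\eta$ be a $1$-form with coefficients $a_T$, and let $e_1,\dots,e_g$ be the standard basis. A quadratic form is determined by its values at the $e_i$ and the $e_i+e_j$. By (F1) it is therefore enough to show that $a_T(v)=0$ for all $T$ and all nonzero $v\in\F_p^g$.

\pg
a) {\it Restriction to a product}. Put $Y=A_{1,k,N}$ and $Z=A_{g-1,k,N}$. Pull $\eta$ back to $Y\times Z$, and let
$$ \varphi\in H^0(Y,\Omega^1_Y)\otimes_k H^0(Z,\OO_Z) $$
be its component along $Y$. We claim that $\varphi$ comes from $Y$.

For $g\geq3$ this is clear, since $H^0(Z,\OO_Z)=k$. For $g=2$ write $\varphi=\sum\beta_i\otimes f_i$ with linearly independent $\beta_i$. By (F1) and (F3) the expansion of $\varphi$ contains no negative power of $q_{22}$, so the $f_i$ are regular at the cusp $\infty$ of $Z$. The same holds for the translates of $\eta$ under $1\times SL_2(\Z/N\Z)$. So the $f_i$ are regular at all cusps, and hence constant.

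Let $W$ be the span of $e_2,\dots,e_g$. By (F3) the expansion of $\varphi$ is
$$ \sum_T a_T(e_1)\; q_{11}^{T(e_1)}\, q^{T|_W}\,\frac{dq_{11}}{q_{11}} . $$
By the claim it involves only the variable $q_{11}$. Hence, for every rational quadratic form $S$ with $S|_W\neq0$, we have the following identity, in which the sum is finite:
$$ \sum_{T(e_1)=S(e_1),\ T|_W=S|_W} a_T(e_1)\ =\ 0 . \eqno(*) $$
It holds for all $1$-forms of all levels $N\geq 3$.

\pg
b) {\it Isolating one coefficient}. Fix an exponent $T_0\neq0$ and a nonzero $v\in\F_p^g$. We apply $(*)$ to a Hecke translate of $\eta$ for which the sum has only one term.

For a real $g\times g$ matrix $U$ put
$$ \tr_U(T)=\sum_{m=1}^g T(Ue_m)=\sum_{i\leq j}t_{ij}y_{ij} ,\qquad\mbox{where } (y_{ij})=U\,{}^tU . $$
Choose $U_0\in GL_g(\R)$ such that $T_0(U_0e_2)\neq0$ and the corresponding $y_{ij}$, $i\leq j$, are linearly independent over $\Q$. Almost every real matrix will do. Then $\tr_{U_0}$ is injective on rational forms.

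There are constants $c,C>0$ such that, for all $U$ near $U_0$, we have $\tr_U(T_0)\leq C$ and $\tr_U(T)\geq c\sum_i t_{ii}$ for every semidefinite $T$. Only finitely many exponents of level $N$ satisfy $c\sum_i t_{ii}\leq C$. So for all $U$ in a smaller neighbourhood of $U_0$,
$$ T_0(Ue_2)\neq0 ,\qquad \tr_U(T)\neq\tr_U(T_0)\ \mbox{ for all exponents } T\neq T_0 . \eqno(**) $$

Let $V$ be an integral matrix which is invertible mod $p$ and has first column $v$ mod $p$. The coset of $V$ modulo matrices with entries in $p\Z_{(p)}$ lies in $GL_g(\Z_{(p)})$ and is dense in the real matrices. So it contains a matrix $U$ satisfying $(**)$.

Now apply $(*)$ to $h_U^*\eta$ and $S=T_0\circ U$. This is allowed because $S(e_2)\neq0$. By (F2) the terms of the sum are $a_T(Ue_1)=a_T(v)$, for certain exponents $T$ of $\eta$ which include $T_0$. All of them satisfy $T(Ue_m)=T_0(Ue_m)$ for every $m$. By $(**)$ only $T_0$ occurs. Therefore $a_{T_0}(v)=0$.

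\pg
c) {\it The constant term}. The matrices $U\in SL_g(\Z)$ with $U\equiv1$ mod $N$ map onto $SL_g(\F_p)$. By (F2) the form $a=a_0$ is invariant under this group, so it takes a single value $c$ on $\F_p^g\setminus\{0\}$. For odd $p$ the identity
$$ a(e_1+e_2)+a(e_1-e_2)=2a(e_1)+2a(e_2) $$
gives $2c=4c$. For $g\geq3$ and any $p$ the identity
$$ a(e_1+e_2+e_3)=\sum_{i<j\leq3}a(e_i+e_j)-\sum_{i\leq3}a(e_i) $$
gives $c=3c-3c$. In both cases $c=0$. \hfill$\square$

\pg
{\it Proof of the unique factorization theorem}. Let $g\geq3$. The ring $M=M_{g,\kappa}$ is a graded domain with $\kappa$ in weight $0$. It contains the Hasse invariant $h\neq0$, which has weight $p-1$ and vanishes at the supersingular points. A form $f\neq 0$ of weight $-r<0$ would give a nonzero constant $f^{p-1}h^r$, so there is no such form. The top weight of an element is therefore nonnegative, is additive in products, and is zero only for units. Hence every nonzero nonunit is a product of irreducible elements.

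Every prime divisor $D$ on the smooth stack $A_{g,\kappa}$ is Cartier. By the theorem $\OO(D)$ is a power of $\omega$, so $D$ is the divisor of a modular form $f_D$. A homogeneous element is divisible by $f_D$ exactly when it vanishes along $D$. Thus the homogeneous ideal $(f_D)$ is prime. Moreover, every homogeneous $f\neq0$ is a constant multiple of $\prod_D f_D^{\,\mathrm{ord}_D(f)}$. Indeed the quotient vanishes nowhere, and so has weight $0$.

The set $S$ of nonzero homogeneous elements is thus generated by primes and units. The localization $S^{-1}M$ is a Laurent polynomial ring in one variable over a field, and so is factorial. By Nagata's criterion $M$ is factorial.

Now let $g=2$ and $p\geq5$. By Igusa [I] and Ichikawa [Ic],
$$ M_{2,\kappa}=P\oplus\chi_{35}P ,\qquad P=\kappa[E_4,E_6,\chi_{10},\chi_{12}] ,\qquad \chi_{35}^2\in\chi_{10}P , $$
where the indices are the weights and $P$ is a polynomial ring. So the even part $P$ is factorial. Any factors of $\chi_{10}$ are homogeneous of weight at most $10$ and lie in $P$, so $\chi_{10}$ is irreducible in $M_{2,\kappa}$. It divides $\chi_{35}^2$. It does not divide $\chi_{35}$, since there is no nonzero form of weight $25$. Hence $M_{2,\kappa}$ is not factorial. \hfill$\square$

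\bigskip
\pg
\centerline{\bf References}

\pg
[B] Borel A., Stable real cohomology of arithmetic groups II, in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser (1981), 21--55

\pg
[D] Deligne P., Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer (1977)

\pg
[FC] Faltings G., Chai C.-L., Degeneration of abelian varieties, Ergebnisse der Math. (3) 22, Springer (1990)

\pg
[F1] Freitag E., Ein Verschwindungssatz f\"ur automorphe Formen zur Siegelschen Modulgruppe, Math. Z. 165 (1979), 11--18

\pg
[F2] Freitag E., Die Irreduzibilit\"at der Schottkyrelation, Arch. Math. 40 (1983), 255--259

\pg
[FV] Fringuelli R., Viviani F., On the Picard group scheme of the moduli stack of stable pointed curves, arXiv:2005.06920

\pg
[G] van der Geer G., Siegel modular forms and their applications, in: The 1-2-3 of modular forms, Springer (2008), 181--245

\pg
[I] Igusa J.-I., On the ring of modular forms of degree two over $\Z$, Amer. J. Math. 101 (1979), 149--183

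\pg
[Ic] Ichikawa T., Siegel modular forms of degree 2 over rings, J. Number Theory 129 (2009), 818--823

\pg
[K] Koskivirta J.-S., A vanishing theorem for vector-valued Siegel automorphic forms in characteristic $p$, arXiv:2308.06870

\pg
[L] Lan K.-W., Higher Koecher's principle, Math. Res. Lett. 23 (2016), 163--199

\pg
[M] Mumford D., Abelian varieties, Oxford University Press (1970)

\pg
[MB] Moret-Bailly L., Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$, I, II, Ast\'erisque 86 (1981), 109--140

\pg
[P] Putman A., The Picard group of the moduli space of curves with level structures, Duke Math. J. 161 (2012), 623--674

\pg
[PY] Poor C., Yuen D., Restriction of Siegel modular forms to modular curves, Bull. Austral. Math. Soc. 65 (2002), 239--252

\pg
[RR] Raum M., Richter O., The structure of Siegel modular forms modulo $p$ and $U(p)$ congruences, arXiv:1312.5590

\pg
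[S] Sato M., The abelianization of the level $d$ mapping class group, J. Topol. 3 (2010), 847--882

\pg
[T] Tshishiku B., Borel's stable range for the cohomology of arithmetic groups, J. Lie Theory 29 (2019), arXiv:1904.04902

\pg
[W] Weissauer R., Siegel modular forms mod $p$, arXiv:0804.3134

\end{document}
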